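# Maximal Riesz transforms and boundary values of gradients for the Schrödinger equation on Dirichlet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr L=\mathcal L+V$, where $\mathcal L$ is the generator of a strongly local Dirichlet form with a carré du champ and $0\le V\in L^1_{\rm loc}$. We prove that if the Riesz transform of $\mathscr L$ is bounded on $L^q$ for one $q>2$, then the maximal function and the $\gamma$-variation, $\gamma>2$, of its semigroup truncations are bounded on $L^p$ for all $1<p<q$. No doubling condition, Poincaré inequality, curvature bound or kernel estimate is assumed, and the constants depend only on the exponents and on the $L^q$ norm of the transform. Consequently, gradients of heat and Poisson integrals satisfy Stein's maximal inequality and converge almost everywhere. The hypothesis always holds for doubling spaces with an $L^2$-Poincaré inequality and reverse Hölder potentials. There we also show that the conjugate field of a solution with BMO data has boundary values almost everywhere.

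## 1. Introduction and main results

In the theory of Stein and Weiss [SW], the gradient of a harmonic function on $\mathbb R^{n+1}_+$ is controlled pointwise by a maximal function of its boundary values. The counterpart for singular integrals is Cotlar's theorem [Co] on the maximal truncated Riesz transforms. Campbell, Jones, Reinhold and Wierdl [CJRW] strengthened it to a variation inequality, modelled on Lépingle's inequality for martingales [Le]. For functions, as opposed to their gradients, such estimates need no geometry. Stein's maximal theorem [St] and its variational form [LX] hold for every symmetric sub-Markov semigroup.

Gradients are harder. Jiang and Li [JL], extending [FJN, DYZ], solved the Dirichlet problem for $(\mathscr L-\partial_t^2)u=0$ with BMO data on doubling spaces with a Poincaré inequality. They stress that the gradient of the heat kernel has no pointwise bound in this setting, and they estimate $\nabla_xu$ in integral norms only. Riesz transforms on rough spaces are treated in the same way [ACDH, AC, CJKS]. The maximal estimates that come with these methods concern *averages* of the gradient, taken over Whitney regions [KP, AR], over balls [BFP], or against the Poisson kernel [CDLY]. The pointwise results known to us use kernel regularity, as in [ZK], comparison with the Euclidean transforms, as in [BFHR], or a domination such as $|\nabla e^{-t\mathcal L}f|\le Ce^{-t\mathcal L}|\nabla f|$.

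We show that none of this is needed. On an arbitrary Dirichlet space, a norm bound for the Riesz transform at one exponent above $2$ already gives the maximal and variation inequalities.

Let us describe the setting. Let $X$ be a locally compact separable metrisable space and $\mu$ a Radon measure of full support. Let $(\mathscr E,\mathscr D)$ be a strongly local regular Dirichlet form with a carré du champ and generator $\mathcal L$. The energy density can be written as $\langle\nabla_xf,\nabla_xg\rangle$ for a linear map $\nabla_x:\mathscr D\to L^2(X;\ell^2)$ that satisfies the chain rule; see [BH]. On a manifold this is the usual gradient. For $0\le V\in L^1_{\rm loc}$ put
$$\mathscr D_V=\mathscr D\cap L^2(V\,d\mu),\qquad Df=(\nabla_xf,\sqrt V f),\qquad \mathscr L=D^*D=\mathcal L+V,$$
and write $\mathscr H_t=e^{-t\mathscr L}$ and $\mathscr P_t=e^{-t\sqrt{\mathscr L}}$.

The Riesz transform $\mathscr R=D\mathscr L^{-1/2}$ is the partial isometry that satisfies $\mathscr R\sqrt{\mathscr L}=D$ and vanishes on $\ker\mathscr L$. Our hypothesis is
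$$\|\mathscr Rf\|_{L^q}\le K\|f\|_{L^q},\qquad f\in L^2\cap L^q. \tag{$R_q$}$$
The truncations are $\mathscr R_t=\mathscr R\,\varphi(t\sqrt{\mathscr L})$, where $\varphi(z)$ is any one of $e^{-z}$, $\operatorname{erfc}z$ and $e^{-z^2}$. The first two choices give the usual truncations
$$\int_t^\infty D\mathscr P_sf\,ds\qquad\text{and}\qquad\frac1{\sqrt\pi}\int_{t^2}^\infty D\mathscr H_sf\,\frac{ds}{\sqrt s}.$$
We always take versions that are continuous in $t$. The $\gamma$-variation of a family of vectors is
$$\operatorname{Var}_\gamma(a_t)=\sup_{t_0<\dots<t_n}\Big(\sum_j|a_{t_j}-a_{t_{j-1}}|^\gamma\Big)^{1/\gamma}.$$

**Theorem 1.1.** *Suppose that $(R_q)$ holds for some $2<q<\infty$. Let $1<p<q$ and $\gamma>2$. Then for every $f\in L^p(X)$,*
$$\Big\|\sup_{t>0}|\mathscr R_tf|\Big\|_{L^p}+\big\|\operatorname{Var}_\gamma(\mathscr R_tf)\big\|_{L^p}\le C\|f\|_{L^p},$$
*and $\mathscr R_tf\to\mathscr Rf$ almost everywhere as $t\to0$. The constant $C$ depends only on $p,q,\gamma$ and $K$.*

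A bound for the maximal transform implies one for $\mathscr R$. So whenever the critical exponent of the Riesz transform exceeds $2$, the maximal and variational transforms have exactly the same critical exponent. The condition $\gamma>2$ is necessary already on the circle [JW].

The next statement is Stein's maximal theorem for the semigroups induced on exact one-forms. These need not be dominated by any positive semigroup.

**Corollary 1.2.** *Suppose that $(R_q)$ holds for some $2<q<\infty$, and let $q/(q-1)<p<q$ and $\gamma>2$. For every $f\in\mathscr D_V$,*
$$\Big\|\sup_{t>0}|D\mathscr P_tf|\Big\|_{L^p}+\big\|\operatorname{Var}_\gamma(D\mathscr P_tf)\big\|_{L^p}\le C(p,q,\gamma,K)\,\|Df\|_{L^p},$$
*and $D\mathscr P_tf\to Df$ almost everywhere as $t\to0$. The same holds for $\mathscr H_t$.*

We now turn to the setting of [JL]. We say that $(H)$ holds if the following conditions are met.

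- The intrinsic distance $d$ is a complete metric that induces the topology of $X$, and $X$ is not compact.
- The measure is doubling: $\mu(B(x,R))\le C(R/r)^Q\mu(B(x,r))$ for $r<R$.
- Every ball satisfies $\int_B|f-f_B|^2\,d\mu\le Cr_B^2\int_B|\nabla_xf|^2\,d\mu$, where $f_B$ is the mean of $f$ on $B$.
- Either $V\equiv0$, or $V$ is an $A_\infty$ weight with $((V^b)_B)^{1/b}\le CV_B$ for all balls and some $b>\max\{1,Q/2\}$.

Let $\rho(x)=\sup\{r:\ r^2V_{B(x,r)}\le1\}$ and
$$\|f\|_{\mathrm{BMO}_{\mathscr L}}=\sup_{r_B<\rho(x_B)}\big(|f-f_B|\big)_B+\sup_{r_B\ge\rho(x_B)}\big(|f|\big)_B .$$

**Theorem 1.3.** *Assume $(H)$ and let $\gamma>2$.*

*(i) There is $q>2$ for which the conclusions of Theorem 1.1 and Corollary 1.2 hold.*

*(ii) Let $f\in\mathrm{BMO}_{\mathscr L}$ and $u=\mathscr P_tf$. For a ball $B$ define the conjugate field*
$$U_B(x,t)=\int_t^{r_B}\nabla_xu(x,s)\,ds,\qquad 0<t<r_B.$$
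*Then $\lim_{t\to0}U_B(x,t)$ exists for almost every $x\in B$, and*
$$\sup_B\frac1{\mu(B)}\int_B\operatorname{Var}_\gamma\big(U_B(x,\cdot)\big)^2\,d\mu(x)\le C\|f\|^2_{\mathrm{BMO}_{\mathscr L}} .$$

If $V\not\equiv0$ and $b\ge(Q+1)/2$, then by [JL, Theorem 1.1] part (ii) applies to every solution of $(\mathscr L-\partial_t^2)u=0$ for which $t|\nabla u|^2\,d\mu\,dt$ is a Carleson measure.

Theorem 1.1 also applies far from $(H)$.

- On connected sums of manifolds $\mathbb R^{n_i}\times M_i$, with $M_i$ compact and $n_i\ge3$, it gives the range $1<p<\min n_i$, by [HS]. Here both doubling and the Poincaré inequality can fail.
- On complete manifolds with $|\nabla\mathscr H_tf|^2\le C_0\mathscr H_t(|\nabla f|^2)$, it gives all $1<p<\infty$, by [CDLY].
- Under non-negative Bakry–Émery curvature, and on Heisenberg groups, it gives all $1<p<\infty$ with constants independent of the dimension, by [Ba, CMZ].

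The truncations $\mathscr R_tf$ behave like partial sums of an orthogonal series. Square functions control the individual terms, as in [SS], but by Menshov's examples orthogonality alone does not control the partial sums. We cut the series at the levels of its running square function. For $p>2$ this gains a small factor, as in the arguments of Menshov and Paley and of Christ and Kiselev [CK].

The difficulty is that the cuts depend on $x$, and there is no kernel with which to estimate the commutators. We compute them by the chain rule, expand them again in series of the original type, and absorb them. The energy estimates on sublevel sets follow an idea of Boccardo and Gallouët [BG]. Locality of $D$ is also the key to the proof in [CJLL] that $\mathscr R$ is always bounded for $1<p\le2$, although we do not use that result.

Section 2 collects the tools. Section 3 proves a discrete form of Theorem 1.1 for $p>2$. Section 4 extends it to $p<2$ and deduces Theorem 1.1 and Corollary 1.2. Section 5 proves Theorem 1.3.

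Functions are real valued. In Sections 2–4 we assume $(R_q)$ with $K\ge1$. There $C$ depends only on $K$ and the exponents involved, and any further dependence is shown by a subscript.

## 2. Preliminaries and auxiliary tools

### 2.1 Resolvents and square functions

For $k\in\mathbb Z$ let
$$s_k=2^{-k},\qquad J_k=(1+s_k^2\mathscr L)^{-1},\qquad T_k=s_kDJ_k .$$
For a sequence of functions $F=(F_k)$, we write $|F|_m$ for its pointwise $\ell^m$ norm and put $\|F\|_r=\big\||F|_2\big\|_{L^r}$. We abbreviate $(s_kDv_k)_k$ to $sDv$, and $(s_k^2\mathscr Lv_k)_k$ to $s^2\mathscr Lv$.

We use two classical facts about symmetric sub-Markov semigroups. Their constants do not depend on the semigroup. The first is that $\sup_t\mathscr H_t|f|$ is bounded on $L^r$ for $1<r\le\infty$ [St, Cw]. The second is that for $1<r<\infty$ there is $\omega_r<\pi/4$ such that
$$\|m(\sqrt{\mathscr L})f\|_{L^r}\le C\sup_{|\arg z|<\omega_r}|m(z)|\ \|f\|_{L^r}$$
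for bounded holomorphic $m$, with the convention $m(0)=0$ [Cw, CD].

Suppose that $\psi$ is holomorphic for $|\arg z|<\pi/4$ and is $O(\min\{|z|,|z|^{-1}\})$ on every smaller sector. The second fact and Khintchine's inequality give
$$\big\|\big(\psi(\tau s_k\sqrt{\mathscr L})f\big)_k\big\|_r\le C_\psi\|f\|_{L^r},\qquad \tau>0,\quad1<r<\infty. \tag{2.1}$$

**Lemma 2.1.** *(i) The maps $F\mapsto(J_{k+i}F_k)_k$ are bounded, uniformly in $i\in\mathbb Z$, on $L^r(\ell^1)$ for $1\le r<\infty$, on $L^r(\ell^2)$ for $1<r<\infty$, and on $L^\infty(\ell^\infty)$.*

*(ii) For $2\le r\le q$ and every finite sequence $F$ in $L^2$,*
$$\Big\|\sum_kT_kF_k\Big\|_{L^r}+\|(T_kF_k)_k\|_r\le C\|F\|_r .$$

*Proof.* (i) The $L^\infty$ bound is the sub-Markov property, and the $\ell^1$ bound is dual to the maximal theorem. The $\ell^2$ bound follows for $r\ge2$ from $|J_kf|^2\le J_k(f^2)$, and for $r<2$ by duality.

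(ii) By interpolation, $(R_r)$ holds with the same $K$. We have $T_k=\mathscr R\psi(s_k\sqrt{\mathscr L})$ with $\psi(z)=z/(1+z^2)$. So the dual of (2.1) bounds the first term. Inserting random signs bounds the second. $\square$

### 2.2 Cut-off functions and energy estimates

Let $v\in\mathscr D_V$ and $h\in L^1+L^2$. We say that $\mathscr Lv=h$ *weakly* if $\int\langle Dv,D\phi\rangle\,d\mu=\int h\phi\,d\mu$ for all bounded $\phi\in\mathscr D_V$. Taking $\phi=J_k\xi$ with $\xi\in L^2\cap L^\infty$, we then get
$$v-J_kv=s_k^2J_kh. \tag{2.2}$$

**Lemma 2.2.** *Let $u$ and finitely many $w_j$ be bounded functions in the domain of $\mathscr L$. Let $s>0$ and $\eta\in C^2([0,\infty))$. Put*
$$\sigma=\sum_jw_j^2,\quad m=\max_j|w_j|,\quad g=s\sum_j|Dw_j|,\quad l=s^2\sum_j|\mathscr Lw_j|,\quad v=\eta(\sigma)u .$$
*Then $v\in\mathscr D_V$ and*
$$|sDv-\eta(\sigma)sDu|\le2|\eta'(\sigma)|\,mg|u|. \tag{2.3}$$
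*Moreover $s^2\mathscr Lv=\eta(\sigma)s^2\mathscr Lu+e$ weakly, where*
$$|e|\le4|\eta'(\sigma)|\big(mg|sDu|+ml|u|+g^2|u|\big)+4|\eta''(\sigma)|\,m^2g^2|u|. \tag{2.4}$$

*Proof.* The chain rule gives $Dv=\eta(\sigma)Du+\eta'(\sigma)u\,(\nabla_x\sigma,0)$ and $|s\nabla_x\sigma|\le2mg$. This proves (2.3).

Let $y=(y_i)$ be a finite family of bounded functions in the domain of $\mathscr L$, and let $\Phi\in C^2$ with $\Phi(0)=0$. Test $\mathscr Ly_i$ against $\partial_i\Phi(y)\phi$ and sum over $i$. This shows that, weakly,
$$\mathscr L\Phi(y)=\sum_i\partial_i\Phi\,\mathscr Ly_i-\sum_{i,j}\partial_{ij}\Phi\,\langle\nabla_xy_i,\nabla_xy_j\rangle+V\Big(\Phi-\sum_iy_i\partial_i\Phi\Big).$$
For $\Phi(w,u)=\eta(|w|^2)u$ we obtain
$$s^{-2}e=2\eta'(\sigma)u\sum_j\big(w_j\mathscr Lw_j-|Dw_j|^2\big)-\eta''(\sigma)u|\nabla_x\sigma|^2-2\eta'(\sigma)\langle\nabla_x\sigma,\nabla_xu\rangle,$$
and (2.4) follows. $\square$

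Fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[4,\infty)$. Suppose that $u$ is one of the $w_j$ and that $v=\zeta(\sigma/\lambda^2)u$. With $\tilde g=g\mathbf 1_{\{\sigma\le4\lambda^2\}}$, the lemma gives
$$|sDv|\le C\tilde g,\qquad|s^2\mathscr Lv|\le C(l+\lambda^{-1}\tilde g^2),\qquad Dv=Du\ \text{ on }\{\sigma\le\lambda^2\}. \tag{2.5}$$

When the lemma is applied to the terms $w_j$, $j\le k$, of a finite sequence, with $s=s_k$, we write $\sigma_k,g_k,l_k$. Thus $g_k=\sum_{j\le k}2^{j-k}|s_jDw_j|$. By Young's inequality,
$$|g|_2\le2|sDw|_2,\qquad|l|_2\le2|s^2\mathscr Lw|_2. \tag{2.6}$$

We call a finite sequence $F$ an *atom* if $|F|_2\le\mathbf 1_E$ for a set $E$ with $\mu(E)=1$.

**Lemma 2.3.** *Let $F$ be an atom, $u_k=J_kF_k$ and $\sigma_k=\sum_{j\le k}u_j^2$. For every $\lambda>0$,*
$$\int_{\{|u_k|\le2\lambda\}}|s_kDu_k|^2\,d\mu\le12\lambda\|F_k\|_{L^1}, \tag{2.7}$$
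$$\sum_k\int_{\{\sigma_k\le4\lambda^2\}}|s_kDu_k|^2\,d\mu\le16\lambda\log^{1/2}(1+\lambda^{-2}). \tag{2.8}$$

*Proof.* For $S\subset\mathbb Z$ put $\sigma=\sum_{j\in S}u_j^2$ and $\phi_j=u_j(\lambda^2+\sigma)^{-1/2}$. By the chain rule and the Cauchy–Schwarz inequality,
$$\sum_{j\in S}\langle Du_j,D\phi_j\rangle=\frac{\sum_S|Du_j|^2}{(\lambda^2+\sigma)^{1/2}}-\frac{|\sum_Su_j\nabla_xu_j|^2}{(\lambda^2+\sigma)^{3/2}}\ge\frac{\lambda^2\sum_S|Du_j|^2}{(\lambda^2+\sigma)^{3/2}} .$$
We have $s_j^2\mathscr Lu_j=F_j-u_j$, $u_j\phi_j\ge0$ and $5^{3/2}<12$. Integration therefore gives
$$\int_{\{\sigma\le4\lambda^2\}}\sum_{j\in S}|Du_j|^2\,d\mu\le12\lambda\sum_{j\in S}s_j^{-2}\int\frac{|F_j||u_j|}{(\lambda^2+\sigma)^{1/2}}\,d\mu .$$
The choice $S=\{k\}$ yields (2.7).

Next take $S=\{j\le k\}$, keep only the term $j=k$ on the left, multiply by $s_k^2$ and sum over $k$. Since $\sigma_k\ge\sigma_j$ and $\sum_{k\ge j}4^{j-k}=4/3$, the left side of (2.8) is at most
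$$16\lambda\int_E\Big(\sum_j\frac{\sigma_j-\sigma_{j-1}}{\lambda^2+\sigma_j}\Big)^{1/2}d\mu\le16\lambda\int_E\log^{1/2}\Big(1+\frac{|u|_2^2}{\lambda^2}\Big)\,d\mu .$$
Jensen's inequality and $\|u\|_2\le1$ finish the proof. $\square$

### 2.3 The discrete variation

Fix $\gamma>2$. For a finite sequence of vectors $d=(d_k)$ let
$$[d]=\sup\Big(\sum_P\Big|\sum_{k\in P}d_k\Big|^\gamma\Big)^{1/\gamma},$$
where the supremum is over families of disjoint finite intervals $P\subset\mathbb Z$. This is a shift-invariant norm. It decreases as $\gamma$ increases, and $|\sum_kd_k|\le[d]\le\sum_k|d_k|$. Put
$$WF=[(T_kF_k)_k].$$

Fix $1<p<q$ and an integer $N$. A sequence in $L^2$ is *admissible* if it has at most $N$ non-zero terms. Let $A$ be the least constant such that
$$\|WF\|_{L^p}\le A\,\mu(E)^{1/p}\qquad\text{whenever $F$ is admissible and }|F|_2\le\mathbf 1_E .$$
Our task is to bound $A$ independently of $N$. Multiplying $\mu$ and $\mathscr E$ by the same constant changes none of $D$, $\mathscr L$, $K$ and $A$. It is therefore enough to estimate $WF$ for admissible atoms.

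**Lemma 2.4.** *The constant $A$ is finite. If $1\le p_0<p<p_1<\infty$ and $\frac1p=\frac\theta{p_0}+\frac{1-\theta}{p_1}$, then every admissible $F$ satisfies*
$$\|WF\|_{L^p}\le CA\,\|F\|_{p_0}^\theta\|F\|_{p_1}^{1-\theta}.$$

*Proof.* For an atom we have $\|T_kF_k\|_{L^p}\le C$. If $p\ge2$ this follows from Lemma 2.1. If $p<2$ it follows from the $L^2$ bound together with
$$\mu(|T_kF_k|>\lambda)\le\mu(|J_kF_k|>2\lambda)+12/\lambda\le13/\lambda,$$
where we used (2.7). Hence $A\le CN$.

For general $F$ let $E_j=\{2^{j-1}<|F|_2\le2^j\}$. Then $F=\sum_jF\mathbf 1_{E_j}$ in $L^2$, so $\|WF\|_{L^p}\le A\sum_j2^j\mu(E_j)^{1/p}$. Now use $\mu(E_j)\le\min_{i=0,1}(2^{1-j}\|F\|_{p_i})^{p_i}$ and sum the two geometric series. $\square$

The next lemma rewrites a sequence of gradients in the form to which $A$ applies.

**Lemma 2.5.** *Let $v$ be admissible, with $v_k\in\mathscr D_V$ and $s_k^2\mathscr Lv_k=h_k$ weakly. There are admissible sequences $H^i$, $i\ge0$, such that for all $p_0,p_1,\theta$ as in Lemma 2.4,*
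$$\big\|[sDv]\big\|_{L^p}\le CA\sum_{i\ge0}\|H^i\|_{p_0}^\theta\|H^i\|_{p_1}^{1-\theta}. \tag{2.9}$$
*In each of the norms of Lemma 2.1(i),*
$$\|H^i\|\le C\min\big\{2^i\|v\|,\ 2^{-i}(\|v\|+\|h\|)\big\}. \tag{2.10}$$
*In addition,*
$$\|H^i\|_2\le C(\|v\|_2+\|sDv\|_2). \tag{2.11}$$

*Proof.* Put $H^0=v$, and for $i\ge1$ put
$$H^i_k=\tfrac34\,2^i(1-J_{k+i-1})v_k=3\cdot2^{-i}J_{k+i-1}h_k .$$
The two expressions agree by (2.2), and they give (2.10). The spectral bound $\|(1-J_n)f\|_{L^2}\le s_n\|Df\|_{L^2}$ gives (2.11).

We have $J_n-J_{n-1}=\frac34J_n(1-J_{n-1})$, and $J_nv_k\to v_k$ in $\mathscr D_V$ as $n\to\infty$. Therefore
$$s_kDv_k=\sum_{i\ge0}T_{k+i}H^i_k\qquad\text{in }L^2 .$$
Applying Lemma 2.4 to each shifted sequence $(H^i_{k-i})_k$ proves (2.9). $\square$

## 3. From the Riesz transform to its variation

In this section $2<p<q$. We treat separately the large terms of an atom, of which there are few at each point, and the small ones.

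**Lemma 3.1.** *For every $\epsilon>0$ there is $C_\epsilon$ such that*
$$\|WF\|_{L^p}\le C_\epsilon+\epsilon A$$
*for all admissible $F$ with $|F|_1\le\mathbf 1_E$ and $\mu(E)=1$.*

*Proof.* Let $0<\lambda<1$, $u_k=J_kF_k$ and $v_k=\zeta(u_k^2/\lambda^2)u_k$. By Lemma 2.1, $\|sDu\|_q\le C$, and $\|u\|_{L^r(\ell^1)}\le C$ for $1\le r<\infty$. We use (2.5) with the single function $w=u_k$.

The difference $D(u_k-v_k)$ vanishes unless $|u_k|>\lambda$. At each point this happens for at most $|u|_1/\lambda$ indices. Hence
$$[sD(u-v)]\le|sD(u-v)|_1\le C\lambda^{-1/2}|u|_1^{1/2}|sDu|_2 .$$
By Hölder's inequality, the right side has $L^p$ norm at most $C\lambda^{-1/2}$.

Next, $|v_k|\le\min\{2\lambda,|u_k|\}$, and $h_k=s_k^2\mathscr Lv_k$ satisfies
$$|h_k|\le C|F_k-u_k|+C\lambda^{-1}|s_kDu_k|^2\mathbf 1_{\{|u_k|\le2\lambda\}} .$$
Thus $\|h\|_{L^{q/2}(\ell^1)}\le C/\lambda$, and (2.7) gives $\|h\|_{L^1(\ell^1)}\le C$. By (2.10),
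$$|H^i|_\infty\le C2^i\lambda,\qquad\|H^i\|_{L^1(\ell^1)}\le C2^{-i},\qquad\|H^i\|_{L^{q/2}(\ell^1)}\le C2^{-i}\lambda^{-1}.$$
Since $|H^i|_2^2\le|H^i|_\infty|H^i|_1$, we get $\|H^i\|_q\le C$ and $\|H^i\|_2\le C\lambda^{1/2}$. Consequently
$$\|H^i\|_{4/3}\le\|H^i\|_1^{1/2}\|H^i\|_2^{1/2}\le C2^{-i/2}\lambda^{1/4}.$$
Now (2.9), with $p_0=4/3$ and $p_1=q$, shows that
$$\|WF\|_{L^p}\le C\lambda^{-1/2}+CA\lambda^{\theta/4}.$$
It remains to take $\lambda$ small. $\square$

**Lemma 3.2.** *Suppose that $2<\gamma\le p<q<2p$. There are $a\in(0,1)$ and $C$, depending only on $p,q,\gamma,K$, such that*
$$\|WF\|_{L^p}\le C+A/2$$
*for every admissible atom with $|F|_\infty\le a$.*

*Proof.* We choose two integers $M$ and $n$, and then $a$, in this order.

**Step 1. Smoothing.** Put $w_k=J_{k+M}F_k$. Since $J_k(1-J_{k+M})=4^{-M}J_{k+M}(1-J_k)$, we have
$$T_kF_k=T_kw_k+2^{-M}T_{k+M}(1-J_k)F_k .$$
By Lemmas 2.1 and 2.4, we can fix $M$ so that
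$$\|WF\|_{L^p}\le\|Ww\|_{L^p}+A/6. \tag{3.1}$$
Let $u_k=J_kw_k$. Note that $s_kDw_k=2^MT_{k+M}F_k$ and $s_k^2\mathscr Lw_k=4^M(F_k-w_k)$. Form $\sigma_k,g_k,l_k$ from the sequence $w$. By Lemma 2.1 and (2.6), for $1<r<\infty$,
$$|w_k|,|u_k|\le a,\qquad\|w\|_r+\|u\|_r+\|l\|_r\le C,\qquad\|g\|_q+\|sDu\|_q\le C. \tag{3.2}$$

**Step 2. Cutting at the levels of $\sigma_k$.** Cover $[0,\infty)$ by the intervals
$$I_0=\big[0,\tfrac2n\big),\qquad I_\alpha=\big(\tfrac\alpha n,\tfrac{\alpha+2}n\big)\quad(1\le\alpha<n^2),\qquad I_{n^2}=(n,\infty).$$
No point lies in more than two of them. Take a smooth partition of unity $(\eta_\alpha)$ subordinate to this cover, and put $\chi^\alpha_k=\eta_\alpha(\sigma_k)$. We claim that at each point, for every finite sequence $d$,
$$[d]\le\sum_\alpha\Big|\sum_k\chi_k^\alpha d_k\Big|+4\Big(\sum_\alpha[\chi^\alpha d]^\gamma\Big)^{1/\gamma}. \tag{3.3}$$

Indeed, $\sigma_k$ increases with $k$, so $Z_\alpha=\{k:\sigma_k\in I_\alpha\}$ is an interval. If $Z_\alpha$ meets an interval $P$ without being contained in it, then it contains an endpoint of $P$. This happens for at most four $\alpha$. Therefore
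$$\Big|\sum_{k\in P}d_k\Big|\le\sum_{\emptyset\ne Z_\alpha\subset P}\Big|\sum_k\chi^\alpha_kd_k\Big|+4\Big(\sum_\alpha\Big|\sum_{k\in P}\chi_k^\alpha d_k\Big|^\gamma\Big)^{1/\gamma}.$$
Taking the $\ell^\gamma$ norm over disjoint intervals $P$ gives (3.3).

Apply (3.3) to $d_k=T_kw_k$, and introduce the commutators
$$\Delta^\alpha_k=\chi_k^\alpha T_kw_k-T_k(\chi^\alpha_kw_k).$$
By Lemma 2.1(ii), $\|\sum_kT_k(\chi_k^\alpha w_k)\|_{L^p}\le C$ for each $\alpha$. Since $\gamma\le p$, Minkowski's inequality yields
$$\|Ww\|_{L^p}\le C_n+4\Big(\sum_\alpha\|W(\chi^\alpha w)\|_{L^p}^\gamma\Big)^{1/\gamma}+5\sum_\alpha\big\|[\Delta^\alpha]\big\|_{L^p}. \tag{3.4}$$

**Step 3. The pieces are small.** We require $a^2\le1/n$. Then for $\alpha<n^2$,
$$|\chi^\alpha w|_2^2\le\sum_{k\in Z_\alpha}w_k^2\le\frac2n+a^2\le\frac3n .$$
For $\alpha\ge1$, the sequence $\chi^\alpha w$ vanishes outside $E_\alpha=\{|w|_2^2>\alpha/n\}$. By (3.2) with $r=3/2$ and $r=2p$,
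$$\mu(E_\alpha)\le C\min\{(\alpha/n)^{-3/4},(\alpha/n)^{-p}\},\qquad\text{so that}\qquad\sum_{\alpha\ge1}\mu(E_\alpha)^{\gamma/p}\le Cn .$$
The definition of $A$ now gives
$$\sum_{1\le\alpha<n^2}\|W(\chi^\alpha w)\|_{L^p}^\gamma\le CA^\gamma n^{1-\gamma/2}.$$

The two remaining pieces satisfy
$$|\chi^0w|_2\le\min\{\sqrt{3/n},\,|w|_2\},\qquad|\chi^{n^2}w|_2\le n^{-1/2}|w|_2^2 .$$
Both are bounded in $L^2(\ell^2)$, and both are $O(n^{1/q-1/2})$ in $L^q(\ell^2)$. We apply Lemma 2.4 to them with $p_0=2$ and $p_1=q$.

Since $\gamma>2$, the middle term of (3.4) is thus at most $CAn^{-\kappa}$ for some $\kappa>0$. Fix $n$ so that this is at most $A/6$.

**Step 4. The commutators.** Fix $\alpha$ and drop it from the notation. Put $v_k=\chi_ku_k-J_k(\chi_kw_k)$. Then
$$\Delta_k=s_kDv_k-\big(s_kD(\chi_ku_k)-\chi_ks_kDu_k\big).$$
By (2.3), the sequence in parentheses has $\ell^1$ norm at most $C_n|g|_2|u|_2$. By (3.2) and Hölder's inequality, this function has $L^p$ norm at most $C_n$.

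We have $(1+s_k^2\mathscr L)u_k=w_k$. So Lemma 2.2 shows that $h_k=s_k^2\mathscr Lv_k$ equals $e_k-v_k$ weakly, where
$$|e_k|\le C_n\,a\,\big(g_k|s_kDu_k|+l_k+g_k^2\big).$$
By (2.2), $v_k=J_ke_k$. Since $q/2>1$, it follows from (3.2) and Lemma 2.1 that
$$\|v\|_{q/2}+\|h\|_{q/2}\le C_na .$$
The definition of $v$ also gives $\|v\|_r\le C$ for $1<r<\infty$. Hence, by (2.10),
$$\|H^i\|_{q/2}\le C_na2^{-i},\qquad\|H^i\|_r\le C2^i .$$

Use (2.9) with $p_0=q/2<p$ and $p_1=r$. As $r\to\infty$, the exponent $\theta$ tends to $q/(2p)>1/2$. Fix $r$ so that $\theta>1/2$. Then $\sum_i2^{-i(2\theta-1)}$ converges, and
$$\big\|[\Delta]\big\|_{L^p}\le C_n+C_nAa^\theta .$$

Together with (3.1), (3.4) and Step 3, this gives
$$\|WF\|_{L^p}\le C_n+A/3+C_nAa^\theta .$$
Choose $a\le n^{-1/2}$ with $C_na^\theta\le1/6$. $\square$

**Proposition 3.3.** *If $2<p<q$ and $\gamma>2$, then $A\le C(p,q,\gamma,K)$.*

*Proof.* Decreasing $\gamma$ increases $W$, and $(R_q)$ persists when $q$ is decreased towards $2$. So we may assume $\gamma\le p<q<2p$. Take $a$ from Lemma 3.2.

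Split an admissible atom as $F=F'+F''$, where $F_k'=F_k\mathbf 1_{\{|F_k|\le a\}}$. Then $|aF''|_1\le|F|_2^2\le\mathbf 1_E$. Apply Lemma 3.2 to $F'$, and Lemma 3.1 with $\epsilon=a/4$ to $aF''$. We get
$$\|WF\|_{L^p}\le C+\tfrac34A .$$
Hence $A\le C+\frac34A$. Since $A$ is finite, the proposition follows. $\square$

## 4. From $p>2$ to $p<2$

There is no Calderón–Zygmund decomposition in our setting. We use instead a truncation of the square function at a low level.

**Proposition 4.1.** *If $1<p<2$ and $\gamma>2$, then $A\le C(p,q,\gamma,K)$.*

*Proof.* Let $F$ be an admissible atom, $u_k=J_kF_k$ and $0<\lambda<1/2$. Form $\sigma_k,g_k,l_k$ from the sequence $u$, and put
$$v_k=\zeta(\sigma_k/\lambda^2)u_k,\qquad h_k=s_k^2\mathscr Lv_k .$$
The set $G=\{|u|_2>\lambda\}$ has measure at most $\lambda^{-2}$. Hölder's inequality and Proposition 3.3, at the exponent $(2+q)/2$, give $\|WF\|_{L^p(G)}\le C_\lambda$. Outside $G$ we have $Dv_k=Du_k$ for every $k$, by (2.5). Hence
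$$\|WF\|_{L^p}\le C_\lambda+\big\|[sDv]\big\|_{L^p}. \tag{4.1}$$

Since $\sigma_k$ increases,
$$\tilde g_k=g_k\mathbf 1_{\{\sigma_k\le4\lambda^2\}}\le\sum_{j\le k}2^{j-k}|s_jDu_j|\,\mathbf 1_{\{\sigma_j\le4\lambda^2\}} .$$
So (2.8) and Lemma 2.1 give
$$\|\tilde g\|_2^2\le C\lambda\log(1/\lambda),\qquad\|\tilde g\|_q\le C. \tag{4.2}$$
Also $|v|_2\le\min\{2\lambda,|u|_2\}$ and $\|u\|_{3/2}\le C$, whence $\|v\|_2\le C\lambda^{1/4}$. By (2.5), (2.11) and (4.2),
$$\|H^i\|_2\le C\lambda^{1/4}.$$

Now let $1<r<\min\{p,q/2\}$, and define $\kappa\in(0,1)$ by $\frac1{2r}=\frac{1-\kappa}2+\frac\kappa q$. By (2.5), (2.6), (4.2) and Hölder's inequality,
$$\|v\|_r+\|h\|_r\le C+C\lambda^{-1}\|\tilde g\|_{2r}^2\le C\lambda^{-\kappa}\log(1/\lambda)\le C\lambda^{-2\kappa}.$$
Thus $\|H^i\|_r\le C2^{-i}\lambda^{-2\kappa}$, by (2.10). Applying (2.9) with $p_0=r$ and $p_1=2$, we find
$$\big\|[sDv]\big\|_{L^p}\le CA\,\lambda^{(1-\theta)/4-2\kappa\theta}.$$
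As $r\to1$, we have $\kappa\to0$ and $\theta\to\frac2p-1<1$. Fix $r$ so that the exponent of $\lambda$ is positive. Then fix $\lambda$ so that the right side is at most $A/2$. By (4.1), $A\le C_\lambda+A/2$, and $A$ is finite by Lemma 2.4. $\square$

**Proof of Theorem 1.1.** Given a finite sequence $F$, consider the sublinear operator $f\mapsto W(fF/|F|_2)$, with $F/|F|_2=0$ where $F=0$. By Propositions 3.3 and 4.1, it is of restricted type $(p,p)$ for all $p\in(1,q)\setminus\{2\}$, with constants independent of $F$ and $N$. The Marcinkiewicz theorem for restricted types yields
$$\|WF\|_{L^p}\le C\|F\|_p,\qquad1<p<q. \tag{4.3}$$

Let $f\in L^2\cap L^p$ and $b_k=\mathscr Re^{-s_k^2\mathscr L}f$. Then
$$b_{k+1}-b_k=T_k\psi(s_k\sqrt{\mathscr L})f,\qquad\psi(z)=(z+z^{-1})\big(e^{-z^2/4}-e^{-z^2}\big).$$
By (4.3), (2.1) and monotone convergence,
$$\|\operatorname{Var}_\gamma(b_k)\|_{L^p}\le C\|f\|_{L^p}. \tag{4.4}$$
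In $L^2$, $b_k$ tends to $0$ as $k\to-\infty$ and to $\mathscr Rf$ as $k\to\infty$. So $\mathscr R$ is bounded on $L^p$. By Khintchine's inequality it is also bounded on $L^p(\ell^2)$.

We pass to continuous $t$ by the usual splitting into long and short variations; see [JSW]. The map $t\mapsto\mathscr R_tf$ is $C^1$ with values in $L^2$. It therefore has a version that is locally absolutely continuous in $t$ at almost every point. Put
$$\beta_k=|\mathscr R_{s_k}f-b_k|+\int_{s_k}^{2s_k}|\partial_t\mathscr R_tf|\,dt .$$
Estimate (2.1) applies to $\varphi(z)-e^{-z^2}$ and to $z\varphi'(z)$. Writing $t=\tau s_k$ and using Minkowski's inequality in $\tau\in[1,2]$, we obtain $\|\beta\|_p\le C\|f\|_{L^p}$.

On $[s_k,2s_k)$, both the size and the total variation of $\mathscr R_tf-b_k$ are at most $\beta_k$. Hence
$$\operatorname{Var}_\gamma(\mathscr R_tf)\le\operatorname{Var}_\gamma(b_k)+3|\beta|_2 .$$
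With (4.4), this proves the variation inequality.

Where the variation is finite, $\mathscr R_tf$ has limits as $t\to0$ and as $t\to\infty$. Almost everywhere these agree with the $L^2$ limits, which are $\mathscr Rf$ and $0$. In particular $\sup_t|\mathscr R_tf|\le\operatorname{Var}_\gamma(\mathscr R_tf)$.

Finally, approximate a general $f\in L^p$ by $f_n\in L^2\cap L^p$. By the maximal inequality, a subsequence of $\mathscr R_tf_n$ converges uniformly in $t$ at almost every point. This defines $\mathscr R_tf$, and all the conclusions pass to the limit. $\square$

**Proof of Corollary 1.2.** Let $p'=p/(p-1)$, so that $1<p'<q$. For $\xi\in L^2\cap L^{p'}$, Theorem 1.1 gives
$$\Big|\int\xi\,\sqrt{\mathscr L}f\,d\mu\Big|=\Big|\int\langle\mathscr R\xi,Df\rangle\,d\mu\Big|\le C\|\xi\|_{L^{p'}}\|Df\|_{L^p}.$$
Hence $\|\sqrt{\mathscr L}f\|_{L^p}\le C\|Df\|_{L^p}$. Since $D\varphi(t\sqrt{\mathscr L})f=\mathscr R_t\sqrt{\mathscr L}f$, the inequalities follow from Theorem 1.1 with $\varphi(z)=e^{-z}$ and $\varphi(z)=e^{-z^2}$. The case $p=2$ gives the convergence for all $f\in\mathscr D_V$. $\square$

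## 5. From $L^2$ to BMO

Assume $(H)$. We use the following known results.

First, there is $q_0\in(2,\infty]$ such that $\nabla_x\mathcal L^{-1/2}$ is bounded on $L^q$ for $2\le q<q_0$. This is due to Auscher and Coulhon [AC] on manifolds; see [CJKS] for Dirichlet spaces.

Second, let $h^v_t$ and $p^v_t$ be the kernels of $\mathscr H_t$ and $\mathscr P_t$. The estimates below come from Lemmas 2.2 and 2.3, Propositions 3.2 and 3.5, and the proof of Proposition 5.3 of [JL]. The measure $V\,d\mu$ is doubling, and $\rho(y)\simeq\rho(x)$ when $d(x,y)\le\rho(x)$. There are $\delta,k_1>0$ such that, for every $\nu>0$,
$$h^v_t(x,y)\le\frac{C_\nu\,e^{-d(x,y)^2/ct}}{\mu(B(x,\sqrt t))}\Big(1+\frac{\sqrt t}{\rho(x)}\Big)^{-\nu}, \tag{5.1}$$
$$r^2V_{B(x,r)}\le C\Big(\frac r{\rho(x)}\Big)^\delta\Big(1+\frac r{\rho(x)}\Big)^{k_1}, \tag{5.2}$$
$$p_t^v(x,y)+|t^2\partial_t^2p^v_t(x,y)|\le\frac{Ct}{(t+d(x,y))\,\mu(B(x,t+d(x,y)))}, \tag{5.3}$$
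$$|\mathscr P_t1(x)-1|+|t^2\partial_t^2\mathscr P_t1(x)|\le C\big(t/\rho(x)\big)^\delta. \tag{5.4}$$
If $V\equiv0$, then $\rho\equiv\infty$, and these reduce to the standard kernel bounds and the identity $\mathscr P_t1=1$.

The next lemma is known on $\mathbb R^n$ [Sh, AB] and on manifolds [BB]. We adapt the arguments of [Sh, AB].

**Lemma 5.1.** *Assume $(H)$ with $V\not\equiv0$. Then $(R_q)$ holds for $2<q<\min\{q_0,2b\}$.*

*Proof.* Let $\mathscr L_\epsilon=\mathscr L+\epsilon$ and $b'=b/(b-1)$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator. For $\xi\ge0$ and any ball $B\ni x$, the reverse Hölder condition gives $(V\xi)_B\le CV_B\,\mathcal M(\xi^{b'})(x)^{1/b'}$. Summing over annuli in (5.1), we get
$$\mathscr L_\epsilon^{-1}(V\xi)(x)\le C\,\mathcal M(\xi^{b'})(x)^{1/b'}\int_0^\infty V_{B(x,\sqrt t)}\Big(1+\frac{\sqrt t}{\rho(x)}\Big)^{-\nu}dt .$$
For large $\nu$ the integral is bounded uniformly in $x$, by (5.2). By duality, $V\mathscr L_\epsilon^{-1}$ is bounded on $L^r$ for $1<r<b$, uniformly in $\epsilon$.

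Put $\mathcal L_n=\mathcal L(1+\mathcal L/n)^{-1}$ and $V_n=\min\{V,n\}$. Duhamel's formula reads
$$\mathscr L_\epsilon^{-1}=(\mathcal L+\epsilon)^{-1}(1-V\mathscr L_\epsilon^{-1}),$$
and $\mathcal L_n(\mathcal L+\epsilon)^{-1}$ has norm at most $2$ on $L^r$. So $\mathcal L_n\mathscr L_\epsilon^{-1}$ is also uniformly bounded on $L^r$.

Consider the analytic families $\mathcal L_n^z\mathscr L_\epsilon^{-z}$ and $V_n^z\mathscr L_\epsilon^{-z}$ for $0\le\operatorname{Re}z\le1$. By the functional calculus of Section 2.1, their norms are at most $Ce^{C|\operatorname{Im}z|}$ on every $L^s$, $1<s<\infty$, when $\operatorname{Re}z=0$. The same bound holds on $L^r$ when $\operatorname{Re}z=1$.

Choose $q/2<r<b$ and $\frac1s=\frac2q-\frac1r$. Stein's interpolation theorem at $z=1/2$, together with $q<q_0$, gives
$$\big\|\nabla_x(1+\mathcal L/n)^{-1/2}\mathscr L_\epsilon^{-1/2}f\big\|_{L^q}+\big\|V_n^{1/2}\mathscr L_\epsilon^{-1/2}f\big\|_{L^q}\le C\|f\|_{L^q}.$$
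Let $n\to\infty$ and then $\epsilon\to0$. The two functions converge in $L^2$ to the components of $\mathscr Rf$, and Fatou's lemma applies. $\square$

**Proof of Theorem 1.3.** Condition $(R_q)$ holds for some $q>2$, by Lemma 5.1 if $V\not\equiv0$ and because $q_0>2$ if $V\equiv0$. This proves (i).

For (ii), let $\|f\|_{\mathrm{BMO}_{\mathscr L}}\le1$ and $B=B(x_B,r)$. Put $c_B=f_{4B}$ if $4r<\rho(x_B)$, and $c_B=0$ otherwise. Write
$$f=f_1+f_2+c_B,\qquad f_1=(f-c_B)\mathbf 1_{4B}.$$

**Step 1. The local part.** The John–Nirenberg inequality gives $\|f_1\|_{L^2}^2\le C\mu(B)$. With $\varphi(z)=e^{-z}$, we have
$$\int_t^rD\mathscr P_sf_1\,ds=\mathscr R_tf_1-\mathscr R_rf_1 .$$
So Theorem 1.1 with $p=2$ gives the required bound for $f_1$.

**Step 2. The far part.** For $g=f_2$ and for $g=1$, we bound the $\gamma$-variation by the total variation $\int_0^r|\nabla_x\mathscr P_sg|\,ds$. For fixed $s$, the function $w=\mathscr P_sg$ is a local weak solution of $\mathscr Lw=\partial_s^2w$.

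Test this equation against $\xi^2(w-c)$, where $c$ is a constant and $\xi$ is a Lipschitz cut-off between $B$ and $2B$. Since $Vw(w-c)\ge Vc(w-c)$, we obtain
$$\int_B|\nabla_xw|^2\,d\mu\le C\int_{2B}\Big(|\partial_s^2w||w-c|+\frac{|w-c|^2}{r^2}+V|c||w-c|\Big)\,d\mu. \tag{5.5}$$
For $g\notin L^2$ this is justified by restricting $g$ to large balls and passing to the limit, using (5.3) and the case $c=0$ for differences.

For $g=f_2$ and $s<r$, estimate (5.3) shows that on $2B$,
$$|w|+s^2|\partial_s^2w|\le C\sum_{j\ge3}\frac s{2^jr}\,\big(|f-c_B|\big)_{2^jB}\le\frac{Cs}r .$$
So (5.5) with $c=0$ gives $\|\nabla_x\mathscr P_sf_2\|_{L^2(B)}\le C\mu(B)^{1/2}/r$. The integral of this over $0<s<r$ is at most $C\mu(B)^{1/2}$.

**Step 3. The constant part.** We may assume $4r<\rho_B:=\rho(x_B)<\infty$, since otherwise this part has zero gradient. Then $|c_B|\le C\log(\rho_B/r)$. Apply (5.5) with $g=1$ and $c=1$. By (5.2) and (5.4), for $s<r$,
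$$\|\nabla_x\mathscr P_s1\|_{L^2(B)}\le C\mu(B)^{1/2}s^{-1}(s/\rho_B)^{\delta/2}.$$
Therefore
$$|c_B|\int_0^r\|\nabla_x\mathscr P_s1\|_{L^2(B)}\,ds\le C\mu(B)^{1/2}\Big(\frac r{\rho_B}\Big)^{\delta/2}\log\frac{\rho_B}r\le C\mu(B)^{1/2}.$$

The three steps prove the inequality in (ii). The limit of $U_B(x,t)$ exists wherever its variation is finite. $\square$

**Remark 5.2.** The assumption $q>2$ is used even for the conclusion at $p=2$, because the gain in Lemma 3.2 requires $2<\gamma\le p$. We make no claim when the Riesz transform is bounded only for $p\le2$. The endpoints $p=1$ and $p=q$, and truncations of the kernel by metric balls, are not treated either.

## References

[AB] P. Auscher, B. Ben Ali, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schrödinger operators with nonnegative potentials, *Ann. Inst. Fourier* 57 (2007).

[AC] P. Auscher, T. Coulhon, Riesz transform on manifolds and Poincaré inequalities, *Ann. Sc. Norm. Super. Pisa* (5) 4 (2005).

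[ACDH] P. Auscher, T. Coulhon, X. T. Duong, S. Hofmann, Riesz transform on manifolds and heat kernel regularity, *Ann. Sci. École Norm. Sup.* 37 (2004).

[AR] P. Auscher, A. Rosén, Weighted maximal regularity estimates and solvability of nonsmooth elliptic systems II, *Anal. PDE* 5 (2012).

[BB] N. Badr, B. Ben Ali, $L^p$ boundedness of the Riesz transform related to Schrödinger operators on a manifold, *Ann. Sc. Norm. Super. Pisa* (5) 8 (2009).

[Ba] D. Bakry, Étude des transformations de Riesz dans les variétés riemanniennes à courbure de Ricci minorée, *Séminaire de Probabilités XXI*, Springer, 1987.

[BFP] F. Bernicot, D. Frey, S. Petermichl, Sharp weighted norm estimates beyond Calderón–Zygmund theory, *Anal. PDE* 9 (2016).

[BFHR] J. J. Betancor, J. C. Fariña, E. Harboure, L. Rodríguez-Mesa, $L^p$-boundedness properties of variation operators in the Schrödinger setting, arXiv:1010.3117; Variation operators on BMO in the Schrödinger setting, arXiv:1010.4627.

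[BG] L. Boccardo, T. Gallouët, Non-linear elliptic and parabolic equations involving measure data, *J. Funct. Anal.* 87 (1989).

[BH] N. Bouleau, F. Hirsch, *Dirichlet Forms and Analysis on Wiener Space*, de Gruyter, 1991.

[CJRW] J. T. Campbell, R. L. Jones, K. Reinhold, M. Wierdl, Oscillation and variation for singular integrals in higher dimensions, *Trans. Amer. Math. Soc.* 355 (2003).

[CD] A. Carbonaro, O. Dragičević, Functional calculus for generators of symmetric contraction semigroups, *Duke Math. J.* 166 (2017).

[CDLY] P. Chen, X. T. Duong, J. Li, L. Yan, Riesz transforms on complete Riemannian manifolds for $p>2$, arXiv:2611.35488.

[CJLL] R. Chen, R. Jiang, B. Li, H.-Q. Li, The Coulhon–Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.

[CK] M. Christ, A. Kiselev, Maximal functions associated to filtrations, *J. Funct. Anal.* 179 (2001).

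[Co] M. Cotlar, A unified theory of Hilbert transforms and ergodic theorems, *Rev. Mat. Cuyana* 1 (1955).

[CJKS] T. Coulhon, R. Jiang, P. Koskela, A. Sikora, Gradient estimates for heat kernels and harmonic functions, *J. Funct. Anal.* 278 (2020).

[CMZ] T. Coulhon, D. Müller, J. Zienkiewicz, About Riesz transforms on the Heisenberg groups, *Math. Ann.* 305 (1996).

[Cw] M. Cowling, Harmonic analysis on semigroups, *Ann. of Math.* 117 (1983).

[DYZ] X. T. Duong, L. Yan, C. Zhang, On characterization of Poisson integrals of Schrödinger operators with BMO traces, *J. Funct. Anal.* 266 (2014).

[FJN] E. Fabes, R. Johnson, U. Neri, Spaces of harmonic functions representable by Poisson integrals of functions in BMO and $\mathcal L_{p,\lambda}$, *Indiana Univ. Math. J.* 25 (1976).

[HS] A. Hassell, A. Sikora, Riesz transforms on a class of non-doubling manifolds, *Comm. Partial Differential Equations* 44 (2019).

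[JL] R. Jiang, B. Li, On the Dirichlet problem for the Schrödinger equation with boundary value in BMO space, arXiv preprint, June 2020 (whose numbering we follow); *Sci. China Math.* 65 (2022).

[JSW] R. L. Jones, A. Seeger, J. Wright, Strong variational and jump inequalities in harmonic analysis, *Trans. Amer. Math. Soc.* 360 (2008).

[JW] R. L. Jones, G. Wang, Variation inequalities for the Fejér and Poisson kernels, *Trans. Amer. Math. Soc.* 356 (2004).

[KP] C. Kenig, J. Pipher, The Neumann problem for elliptic equations with non-smooth coefficients, *Invent. Math.* 113 (1993).

[LX] C. Le Merdy, Q. Xu, Strong $q$-variation inequalities for analytic semigroups, *Ann. Inst. Fourier* 62 (2012).

[Le] D. Lépingle, La variation d'ordre $p$ des semi-martingales, *Z. Wahrsch. Verw. Gebiete* 36 (1976).

[SS] H. Sharma, A. Sikora, Vertical maximal functions on manifolds with ends, arXiv:2303.17721.

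[Sh] Z. Shen, $L^p$ estimates for Schrödinger operators with certain potentials, *Ann. Inst. Fourier* 45 (1995).

[St] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton Univ. Press, 1970.

[SW] E. M. Stein, G. Weiss, On the theory of harmonic functions of several variables I, *Acta Math.* 103 (1960).

[ZK] P. Zorin-Kranich, Variational truncations of singular integrals on spaces of homogeneous type, arXiv:2009.04541.
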